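\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\base}{{\Omega'}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\nl}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Center manifolds for elliptic systems]{Center manifolds without a phase space for general elliptic systems, with sharp smoothness}
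\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a center manifold theorem for fully nonlinear Douglis--Nirenberg systems with fully nonlinear boundary conditions on an infinite cylinder. The only structural hypothesis is that the linearization at the trivial solution is elliptic. This extends a theorem of Chen, Walsh, and Wheeler on scalar quasilinear equations with a self-adjoint linearization and vanishing principal eigenvalue.

The reduction loses no derivatives: in suitable linear coordinates, a problem of class $C^k$ gives an ODE of class $C^k$. For smooth problems, a $C^k$ reduction is valid for solutions of size $ck^{-m}$, where $m$ is the size of the largest critical Jordan block. Counterexamples show that the exponent $m$ in the size of the neighborhood is optimal, that point values of the solution need not satisfy a $C^k$ ODE, and that the theorem of Chen, Walsh, and Wheeler has no $C^\infty$ version.
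\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the small bounded solutions of a nonlinear elliptic problem on a cylinder $\Omega=\R\times\base$, where $\base\subset\R^{n-1}$ is a bounded domain and $n\ge2$. We ask when these solutions are governed by an ODE in the axial variable, how smooth the ODE is, and on how large a neighborhood it is valid.

With $x\in\R$ and $y\in\base$ as coordinates, consider the system
\begin{equation}\label{pde}
\left\{\begin{aligned}
F_i(y,J_iu,\lambda)&=0 &&\text{in }\Omega, && 1\le i\le N,\\
F_i(y,J_iu,\lambda)&=0 &&\text{on }\partial\Omega, && N<i\le N+q,
\end{aligned}\right.
\end{equation}
for $u=(u_1,\dots,u_N)$, with a finite-dimensional parameter $\lambda$. The orders are described by integers $t_j\ge0$ and $l_i\ge0$, with $l_i\ge1$ for $i>N$: the array $J_iu$ consists of the derivatives $\partial^\beta u_j$ with $|\beta|\le t_j-l_i$. The base is of class $C^{t_*+\alpha}$, where $t_*:=\max t_j$ and $\alpha\in(0,1)$. We say that the problem is \emph{of class $C^k$} if
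\begin{equation}\label{smooth}
F_i\in C^{k+l_i}\text{ near }\overline{\base}\times\{0\}\times\{0\},\qquad F_i(y,0,0)=0.
\end{equation}
Write \eqref{pde} as $\F(u,\lambda)=0$. Our only other assumption is that
\begin{equation}\label{elliptic}
L:=\F_u(0,0)\text{ is elliptic in the sense of Agmon, Douglis, and Nirenberg.}
\end{equation}
This includes the complementing condition on the boundary; see Appendix~\ref{appendix}.

The classical approach to such problems is spatial dynamics, introduced by Kirchg\"assner \cite{kirchgassner} and extended to quasilinear equations by Mielke \cite{mielke88}; see also \cite{vi,hi}, and Kirrmann \cite{kirrmann} for a version based on maximal H\"older regularity. One first rewrites the PDE as an evolution equation in $x$ on a linear phase space and then verifies resolvent estimates. Nonlinear boundary conditions are straightened by a change of variables adapted to the problem at hand; \cite{sinambela} is a recent example. Mielke's theorem gives a $C^k$ manifold when the nonlinear operator is $C^{k+1}$. For parabolic systems, nonlinear boundary conditions were treated directly by Latushkin, Pr\"uss, and Schnaubelt \cite{lps}.

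Faye and Scheel \cite{fs} showed how to dispense with the phase space for semilinear nonlocal equations. In that setting Cannon and Scheel \cite{cs} later obtained $C^k$ reduced equations from $C^k$ nonlinearities, after a change of coordinates. They work in spaces of continuous functions, in which elliptic estimates for the highest derivatives fail.

The work closest to ours is that of Chen, Walsh, and Wheeler \cite{cww}. Combining the viewpoint of \cite{fs} with the H\"older theory of Amick and Turner \cite{at}, they treat the scalar problem
\begin{equation}\label{cwwpde}
\nabla\cdot\mathcal A(y,u,\nabla u,\lambda)+\mathcal B(y,u,\nabla u,\lambda)=0\ \text{ in }\Omega,\qquad
\mathcal G(y,u,\nabla u,\lambda)=0\ \text{ on }\partial\Omega.
\end{equation}
They assume that $u=0$ is a solution for all $\lambda$, that $L$ is formally self-adjoint with a co-normal boundary condition, and that the transversal eigenvalues $\nu_0>\nu_1>\cdots$ begin with $\nu_0=0$. For $\mathcal A,\mathcal B,\mathcal G\in C^{M+4}$ and exponential weights $\mu<\sqrt{|\nu_1|/2}$, their Theorem~1.1 reduces \eqref{cwwpde} to an equation $v''=f(v,v',\lambda)$ for a point value $v=u(\cdot,y_0)$, with $f\in C^{M+1}$. They also treat certain transmission problems and diagonal systems, and leave general systems aside.

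We remove all of these structural hypotheses, and we determine the smoothness and the range of validity of the reduction. Some center manifold is of course known to exist in many special cases of \eqref{pde}. To our knowledge, the theorem under \eqref{elliptic} alone, the absence of any loss of derivatives, and the sharp size of the neighborhood are new.

Several ingredients are borrowed. The bordered operator and the parametrization by entire solutions come from \cite{fs,cww}. The linear theory is that of Agmon and Nirenberg \cite{an}, Kondrat'ev \cite{kondratiev}, and Maz'ya and Plamenevskii \cite{mp}. We rederive it with the Floquet transform (see \cite{kuchment}) because we need finite smoothness and explicit dependence on the weight. Truncating only the center variables and working in a scale of weights are standard devices \cite{mielke88,vi,vg}. The step that avoids the loss of a derivative is to construct the manifold and its first $k-1$ derivatives in H\"older spaces, and to take the last derivative in $L^p$-Sobolev spaces.

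\subsection*{Notation}
We use the spaces of locally H\"older functions
\[
\X:=\prod_jC^{t_j+\alpha}(\overline\Omega),\qquad
\Y:=\prod_{i\le N}C^{l_i+\alpha}(\overline\Omega)\times\prod_{i>N}C^{l_i+\alpha}(\partial\Omega).
\]
For a fixed $p\in(1,\infty)$, let $\X^p$ and $\Y^p$ be the analogous spaces built from $W^{t_j,p}$, $W^{l_i,p}$, and, on the boundary, $W^{l_i-1/p,p}$. We call these the H\"older and Sobolev \emph{scales}. For a compact interval $I$, $\X(I)$ is the corresponding Banach space on the slab $I\times\overline\base$. With $I_x:=[x-1,x+1]$, the weighted space $\X_\nu$ has the norm
\[
\|u\|_{\X_\nu}:=\sup_{x\in\R}e^{-\nu|x|}\|u\|_{\X(I_x)},
\]
and $\X_\bdd:=\X_0$. The same conventions apply to $\Y,\X^p,\Y^p$. Translations are written $\tau_xu:=u(\cdot+x,\cdot)$, and $C^t$ stands for $\prod_jC^{t_j}$.

\subsection{Statement of results}
Let $\Sigma$ be the set of $z\in\mathbb C$ for which $Lu=0$ has a nonzero complex solution $u=e^{zx}\varphi(y)$ in $\X$. Let $E\subset\X$ be the space of real solutions of $Lu=0$ for which $\|u\|_{\X(I_x)}$ grows at most polynomially. We will see that \eqref{elliptic} implies
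\[
d:=\dim E<\infty,\qquad \gamma:=\inf\{|\operatorname{Re}z|:z\in\Sigma\setminus i\R\}>0.
\]
Let $m$ be the size of the largest Jordan block of $\partial_x\colon E\to E$, with $m:=1$ if $d=0$.

The unknown in the reduced ODE can be chosen freely. An \emph{observable} is a bounded linear map $\cP\colon C^t(I_0\times\overline\base)\to\R^d$ that is bijective on $E$ and satisfies
\[
\frac{d}{dx}\cP\tau_xu=\cP'\tau_xu\qquad\text{for all }u\in\X,
\]
for some bounded linear map $\cP'$ between the same spaces. It is \emph{regular} if $\cP$ and $\cP'$ are also bounded in the norm of $\X^p(I_0)$. Regular observables always exist: one can integrate $u$ against $d$ suitable test functions.

\begin{theorem}[Center manifold reduction]\label{main}
Assume \eqref{smooth} with $k\ge2$, and \eqref{elliptic}. Fix $\mu\in(0,\gamma)$, $p\in(1,\infty)$, and an observable $\cP$. Then there exist $\delta,C>0$ and, with $\Lambda:=\{|\lambda|<\delta^2\}$, a map $\Phi\in C^{k-1}(\R^d\times\Lambda,\X_\mu)$ satisfying
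\[
\cP\Phi(a,\lambda)=a,\qquad\Phi(0,0)=0,\qquad\Phi_a(0,0)=(\cP|_E)^{-1},
\]
such that the following hold with $f:=\cP'\Phi$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{capture} If $\lambda\in\Lambda$ and $u$ solves \eqref{pde} with $\|u\|_{\X_\bdd}<\delta$, then $a(x):=\cP\tau_xu$ solves
\begin{equation}\label{ode}
a'=f(a,\lambda),
\end{equation}
and $\tau_xu=\Phi(a(x),\lambda)$ for all $x$.
\item\label{lift} Conversely, let $\lambda\in\Lambda$ and let $a$ solve \eqref{ode} on an open interval $I\subseteq\R$, with $|a|<\delta$. Then there is $u\in\X_\mu$ which, for $x\in I$, solves \eqref{pde} and satisfies $\tau_xu=\Phi(a(x),\lambda)$ and
\begin{equation}\label{liftbound}
\|u\|_{\X(I_x)}\le C\big(|a(x)|+\|\F(0,\lambda)\|_{\Y_\bdd}\big).
\end{equation}
\item\label{regularity} If $\cP$ is regular, then $f\in C^k$ and $\Phi\in C^k(\R^d\times\Lambda,\X^p_\mu)$. For every observable, $f$ is locally $C^{k-1+\theta}$ with $\theta:=\alpha p/(\alpha p+n)$.
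\item\label{radius} If $\F(0,\lambda)\equiv0$, one may instead take $\Lambda=\{|\lambda|<\delta\}$. With either choice of $\Lambda$, if the $F_i$ are $C^\infty$, then one may take $\delta=ck^{-m}$ with $c>0$ independent of $k$.
\end{enumerate}
\end{theorem}

Since $p$ is arbitrary, $\theta$ can be as close to $1$ as desired. A version for $k=1$ is given in Proposition~\ref{kone}.

\begin{remark}\label{taylor}
The reduced equation can be computed by formal expansion, as in \cite{fs,cww}. Indeed, by \ref{lift}, $\Phi(a,\lambda)$ solves \eqref{pde} on any given slab once $(a,\lambda)$ is small. Differentiating at the origin, each Taylor coefficient $\Phi_\beta$ with $2\le|\beta|\le k-1$ satisfies $\cP\Phi_\beta=0$, and $L\Phi_\beta$ is determined by the coefficients of lower order. This determines $\Phi_\beta$, because $(L,\cP)$ is injective on $\X_\mu$.
\end{remark}

The same manifold describes solutions on long finite cylinders, as well as the linearized problem. Part (a) below is a Saint-Venant principle in the spirit of Mielke \cite{mielke90}. Part (b) extends the linearization theorem of \cite{cww} and adds its converse.

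\begin{theorem}[Finite cylinders and linearization]\label{second}
In Theorem~\ref{main}, one can also arrange the following for all $\lambda\in\Lambda$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $R\ge2$ and $u$ solves \eqref{pde} for $|x|\le R$, with $\|u\|_{\X(I_x)}<\delta$ for $|x|\le R-1$, then
\[
\|u-\Phi(\cP u,\lambda)\|_{\X(I_x)}\le C\delta e^{-\mu(R-|x|)}\qquad\text{for }|x|\le R-2.
\]
\item For $u$ and $a$ as in Theorem~\ref{main}\ref{capture}, the map $\dot u\mapsto\dot a$, $\dot a(x):=\cP\tau_x\dot u$, is a bijection from the kernel of $\F_u(u,\lambda)$ in $\X_\mu$ onto the solutions of $\dot a'=f_a(a,\lambda)\dot a$. Moreover, $\dot u\in\X_\bdd$ if and only if $\dot a$ is bounded.
\end{enumerate}
\end{theorem}

Part (b) fails for $\mu\ge\gamma$, since the kernel of $L$ in $\X_\mu$ is then larger than $E$.

For scalar equations with vanishing principal eigenvalue, we recover an ODE for a point value without assuming divergence structure or self-adjointness.

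\begin{corollary}[Scalar equations]\label{scalar}
Consider $F_1(y,u,\nabla u,D^2u,\lambda)=0$ in $\Omega$ with $F_2(y,u,\nabla u,\lambda)=0$ on $\partial\Omega$, where $\base$ is a connected $C^{2+\alpha}$ domain, $F_1\in C^k$, $F_2\in C^{k+1}$, $k\ge2$, and $\F(0,0)=0$. Suppose that $L$ is elliptic with an oblique boundary condition, and that $L\varphi_0=0$ for some strictly positive $\varphi_0\in C^{2+\alpha}(\overline\base)$. Then $d=m\in\{1,2\}$, with $d=2$ exactly when $L(x\varphi_0+\varphi_1)=0$ for some $\varphi_1\in C^{2+\alpha}(\overline\base)$.

For any $y_0\in\overline\base$, Theorems~\ref{main} and~\ref{second} apply with $v:=u(\cdot,y_0)$ and the reduced equation
\[
v'=f(v,\lambda)\quad\text{if }d=1,\qquad\qquad v''=f(v,v',\lambda)\quad\text{if }d=2.
\]
In the first case $f\in C^k$. In the second, $f\in C^{k-1+\theta}$ for any prescribed $\theta<1$.
\end{corollary}

\begin{remark}
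Under the hypotheses of \cite[Theorem 1.1]{cww}, the corollary applies to \eqref{cwwpde} with $k=M+3$, $d=2$, and $\gamma=\sqrt{|\nu_1|}$. Their reduction function corresponds to $\Psi=\Phi-(\cP|_E)^{-1}a$. We thus obtain $\Psi\in C^{M+2}$ and $f\in C^{M+2+\theta}$ in place of $C^{M+1}$, and a $C^{M+3}$ equation for regular observables. We assert tangency to $E$ only at $\lambda=0$; for $\lambda\ne0$ it already fails for $\Delta u=\lambda u$.
\end{remark}

No observable can make $f$ smoother than the problem in general. For the Neumann problem $\Delta u+(1+g(\lambda))u=0$ on $\R\times(0,1)$ with $g(0)=0$, Theorem~\ref{main}\ref{capture} forces $f$ to be linear in $a$ near the origin, with determinant $1+g(\lambda)$. The other limitations in \ref{regularity} and \ref{radius} are also real.

\begin{theorem}[Sharpness]\label{sharp}
Each of the following occurs for a Neumann problem on a strip with $\F(0,\lambda)\equiv0$.
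\begin{enumerate}[label=\rm(\alph*)]
\item\label{sharppoint} For every $k\ge2$ there is an equation $\Delta u+\mathcal B(y,u,u_x)=0$ with $\mathcal B\in C^k$ and $L=\Delta$ that has arbitrarily small solutions $u\in\X_\bdd$ for which $v=u(\cdot,0)$ solves no equation $v''=f(v,v')$ with $f\in C^k$.
\item\label{sharpm} For every $m\ge1$ there is an analytic system whose largest Jordan block has size $m$, with the following property. For fixed $\mu$ and $\cP$ and all large $k$, no $\Phi\in C^{k-1}$ satisfies Theorem~\ref{main}\ref{capture}--\ref{lift} with $\Lambda=\{|\lambda|<\delta\}$ and $\delta\ge(3/k)^m$.
\item\label{sharpscalar} There is an entire function $g(u)=O(u^3)$ such that
\begin{equation}\label{example}
\Delta u=\lambda u-u^2+g(u)\cos y\qquad\text{in }\R\times(0,\pi)
\end{equation}
has, for all large $k$, a homoclinic solution with $\|u\|_{\X_\bdd}+|\lambda|\le Ck^{-2}$ for which $v=u(\cdot,\pi/4)$ solves no equation $v''=f(v,v')$ with $f\in C^k$.
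\end{enumerate}
\end{theorem}

After a translation in $y$ and a modification for $|u|>1$, equation \eqref{example} satisfies the hypotheses of \cite[Theorem 1.1]{cww} for every $M$. That theorem is therefore false for $M=\infty$, and for smooth problems the best general radius of its neighborhoods is of order $M^{-2}$.

We do not claim that the $l_i$ additional derivatives of the boundary nonlinearities in \eqref{smooth} are necessary. We also do not treat the transmission problems with nonlocal trace terms that appear among the extensions in \cite{cww}.

\subsection{Plan of the article}
Theorems~\ref{main} and~\ref{second} are proved in Section~\ref{theory}. We treat the linear problem in Section~\ref{linear}, truncate the nonlinearity in Section~\ref{nonlinear}, and solve the truncated problem in Section~\ref{fixed}. The proofs are completed in Section~\ref{proofs}, and Section~\ref{extensions} covers $k=1$. Corollary~\ref{scalar} is proved in Section~\ref{scalarsec} and Theorem~\ref{sharp} in Section~\ref{examples}. Appendix~\ref{appendix} states the Fredholm theory that we quote.

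\section{Center manifolds for elliptic systems on a cylinder}\label{theory}

Throughout this section $\mu\in(0,\gamma)$ and $p$ are fixed. Constants denoted $C,C_0,C_1,\dots$ do not depend on $k$, on the weight $\nu\in(0,\mu]$, or on the cut-off scale $r$ introduced below.

\subsection{Linear theory}\label{linear}
In this subsection we complexify where necessary and take real parts at the end. Let $L_z:=e^{-zx}Le^{zx}$, acting on functions that are $1$-periodic in $x$, and let $L'(z)$ be its restriction to functions of $y$ alone. Both are polynomials in $z$. By \eqref{smooth}, the coefficients in the $i$-th row of $L$ are $C^{l_i+1}$. Hence $L_z$ is Fredholm in both scales, by Theorem~\ref{adn} and the remark following it.

\begin{lemma}[Spectrum]\label{spectrum}
Each vertical strip of finite width contains finitely many points of $\Sigma$. In both scales, $L_z$ is invertible for $z\notin\Sigma+2\pi i\Z$, and $L_z^{-1}$ is meromorphic with principal parts of finite rank.
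\end{lemma}

\begin{proof}
The operator $L_z$ commutes with the bounded projection onto the $j$-th Fourier mode in $x$, and it acts on that mode as $L'(z+2\pi ij)$. Since $L_z$ is Fredholm, so is each of these operators, and for fixed $z$ all but finitely many of them are invertible. By Theorem~\ref{aft}, $L'(z)$ has index zero and is invertible off a discrete set. In the H\"older scale this set is $\Sigma$. For $z\notin\Sigma$, the range of $L'(z)$ in the Sobolev scale is closed and contains the dense set of H\"older data, so $L'(z)$ is invertible there too.

Let $z\notin\Sigma+2\pi i\Z$. Then $L_z$ is injective with closed range, and hence bounded below. The Fej\'er means of given periodic data $g$ are trigonometric polynomials in $x$, so they equal $L_zu_j$ for a bounded sequence $u_j$. A subsequence converges to a solution of $L_zu=g$, weakly in the Sobolev scale and by Arzel\`a--Ascoli in the H\"older scale. Thus $L_z$ is invertible.

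Such $z$ exist because $\Sigma$ is countable, so Theorem~\ref{aft} applies to $L_z$. In particular $\Sigma+2\pi i\Z$, where $L_z$ has a kernel, has no finite accumulation point. Each coset of $2\pi i\Z$ contains finitely many points of $\Sigma$, and the first claim follows.
\end{proof}

\begin{lemma}[Kernel]\label{kernel}
The space $E$ is finite dimensional, and it is the kernel of $L$ in both $\X_\nu$ and $\X_\nu^p$ for $0<\nu<\gamma$. For $\eta\in(0,\gamma)$ there are linear operators $G_\pm$, defined on data $g$ supported in $\{|x|<1\}$, such that
\begin{equation}\label{green}
LG_\pm g=g,\qquad\|G_\pm g\|_{\X(I_x)}\le Ce^{\pm\eta x}\|g\|_{\Y(I_0)},\qquad(G_+-G_-)g\in E.
\end{equation}
The same holds in the Sobolev scale.
\end{lemma}

\begin{proof}
If $e^{\mp\eta x}g$ decays exponentially as $|x|\to\infty$, then $\hat g(z):=\sum_{j\in\Z}\tau_j(e^{-zx}g)$ converges for $\operatorname{Re}z=\pm\eta$. Since $e^{zx}\hat g(z)=\sum_je^{-zj}\tau_jg$, we have
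\begin{equation}\label{inversion}
g=\frac1{2\pi i}\int_{\pm\eta-i\pi}^{\pm\eta+i\pi}e^{zx}\hat g(z)\,dz.
\end{equation}
Also $\widehat{Lu}(z)=L_z\hat u(z)$ for $u$ with the same decay. For $g$ supported in $\{|x|<1\}$, $\hat g$ is entire, and we set
\[
G_\pm g:=\frac1{2\pi i}\int_{\pm\eta-i\pi}^{\pm\eta+i\pi}e^{zx}L_z^{-1}\hat g(z)\,dz.
\]
The first two properties in \eqref{green} follow at once.

The integrand is the unique solution $w$ of $Lw=e^{zx}\hat g(z)$ with $\tau_1w=e^zw$, so it is $2\pi i$-periodic in $z$. Hence $(G_+-G_-)g$ is a finite sum of residues at points of $i\R$. By Lemma~\ref{spectrum}, $G_+-G_-$ has finite rank, and its values are solutions of $Lu=0$ with polynomial growth. For H\"older data they therefore lie in $E$.

Conversely, suppose that $Lu=0$ with $u\in\X_\nu$ or $\X^p_\nu$, and take $\eta>\nu$. Let $\zeta(x)$ be smooth, equal to $0$ for $x\le-1/2$ and to $1$ for $x\ge1/2$. Put $g:=L(\zeta u)=L((\zeta-1)u)$. Applying \eqref{inversion} to $\zeta u$ and $(\zeta-1)u$ gives $G_+g=\zeta u$ and $G_-g=(\zeta-1)u$, so that $u=(G_+-G_-)g$. In the H\"older scale, this shows that $E$ is finite dimensional and equals the kernel. By density, $G_+-G_-$ also maps Sobolev data into $E$, which finishes the proof in that scale.
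\end{proof}

Translations act on the finite-dimensional space $E$ as a continuous group $e^{xS}$, with $S=\partial_x|_E$. Polynomial growth forces the eigenvalues of $S$ to be imaginary. Therefore
\begin{equation}\label{growth}
\|u\|_{\X(I_x)}\le C(1+|x|)^{m-1}\|u\|_{\X(I_0)}\qquad\text{for }u\in E.
\end{equation}
Elements of $E$ are analytic in $x$, so they are determined by their values for $|x|<1$. We may thus fix $\psi_1,\dots,\psi_d\in C_c^\infty((-1,1)\times\base,\R^N)$ such that
\[
\cQ u:=\Big(\int_\Omega u\cdot\psi_j\,dx\,dy\Big)_{j=1}^d
\]
is bijective on $E$. This is a regular observable.

\begin{proposition}[Bordered operator]\label{bordered}
For $0<\nu\le\mu$, the operator $(L,\cQ)\colon\X_\nu\to\Y_\nu\times\R^d$ is invertible, and its inverse has norm at most $C_0\nu^{-m}$. The same holds in the Sobolev scale.
\end{proposition}

\begin{proof}
Injectivity follows from Lemma~\ref{kernel}. Fix $\eta\in(\mu,\gamma)$ and let $\|g\|_{\Y_\nu}\le1$. Using a partition of unity, write $g=\sum_j\tau_{-j}g_j$, where $g_j$ is supported in $\{|x|<1\}$ and has norm at most $Ce^{\nu|j|}$. Set $u_j:=\tau_{-j}G_+g_j$ for $j\ge0$ and $u_j:=\tau_{-j}G_-g_j$ for $j<0$. Writing $G_+=G_-+(G_+-G_-)$ and using \eqref{green} and \eqref{growth}, we find for $j\ge0$ that
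\[
\|u_j\|_{\X(I_x)}\le Ce^{\nu j}
\begin{cases}e^{-\eta(j-x)}&\text{if }x\le j,\\(1+x-j)^{m-1}&\text{if }x>j.\end{cases}
\]
The symmetric bound holds for $j<0$. Since $\sum_{j\ge0}(1+j)^{m-1}e^{-\nu j}\le C\nu^{-m}$, the series $u:=\sum_ju_j$ converges on each slab, with $Lu=g$, $\|u\|_{\X_\nu}\le C\nu^{-m}$, and $|\cQ u|\le C$. We reach any prescribed value $\xi$ of $\cQ u$ by adding an element of $E$. By \eqref{growth}, its norm in $\X_\nu$ is at most $C\nu^{1-m}(1+|\xi|)$. The proof in the Sobolev scale is identical.
\end{proof}

We write the inverse as $(g,\xi)\mapsto Gg+\iota\xi$, where $\iota=(\cQ|_E)^{-1}$. By uniqueness, $G$ is consistent across weights and scales.

\subsection{Analysis of the nonlinear term}\label{nonlinear}
We start with a standard fact about superposition operators.

\begin{lemma}[Superposition]\label{superposition}
Let $g=g(y,w)$ be $C^{l+j}$ near $\overline\base\times\{0\}$, where $l\ge0$ and $j\ge1$. On a slab, the map $w\mapsto g(\cdot,w)$ is $C^j$ from a small ball in $C^l$ into $C^l$, and it is $C^{j-1}$ from a small ball in $C^{l+\alpha}$ into $C^{l+\alpha}$. In both cases its derivatives are bounded.
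\end{lemma}

\begin{proof}
On the respective balls, the chain rule gives
\begin{equation}\label{chain}
\|h(\cdot,w)\|_{C^l}\le C\|h\|_{C^l},\qquad\|h(\cdot,w)\|_{C^{l+\alpha}}\le C\|h\|_{C^{l+1}}.
\end{equation}
Both spaces are Banach algebras, so the map is smooth when $g$ is a polynomial. Approximate $g$ by polynomials in $C^{l+j}$, and apply \eqref{chain} to the $w$-derivatives of the error. The maps and their derivatives of the stated orders then converge uniformly.
\end{proof}

Set $\nl(u,\lambda):=Lu-\F(u,\lambda)$. For small $r>0$, let $\Lambda_r:=\{|\lambda|<r^2\}$, or $\Lambda_r:=\{|\lambda|<r\}$ if $\F(0,\lambda)\equiv0$. In both cases $\|\F(0,\lambda)\|_{\Y_\bdd}\le Cr^2$ on $\Lambda_r$. We work in the convex, translation-invariant set
\[
\cK:=\{u\in\X_\mu:\|Lu\|_{\Y_\bdd}\le r\}.
\]
Put $\cV u(x):=\cQ\tau_xu$. Fix a radial $\chi\in C^\infty(\R^d)$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and define
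\[
\nl^r(u,\lambda)(x,y):=\chi\big(\cV u(x)/r\big)\,\nl(u,\lambda)(x,y).
\]
To see that this makes sense on $\cK$, apply Proposition~\ref{bordered} to $\tau_xu$:
\begin{equation}\label{slaving}
\|\tau_xu\|_{\X_\mu}\le C(|\cV u(x)|+r)\qquad\text{for }u\in\cK.
\end{equation}
Thus $u$ is small wherever the cut-off does not vanish.

More precisely, with $\tilde I:=[-2,2]$, there is $C_1$ such that the restriction of every $u\in\cK$ belongs to the open set
\[
\mathcal O:=\{w\in\X(\tilde I):\|w\|_{\X(\tilde I)}<C_1r\}\cup\{w\in\X(\tilde I):|\cV w|>2r\text{ on }I_0\}.
\]
Define $\cM\colon\mathcal O\times\Lambda_r\to\Y(I_0)$ as $\chi(\cV w/r)\nl(w,\lambda)$ on the first set and as $0$ on the second. The definitions agree on the overlap, and $\tau_x\nl^r(u,\lambda)=\cM(\tau_xu,\lambda)$ on $I_0$.

\begin{lemma}[Truncated nonlinearity]\label{truncated}
The map $\cM$ is $C^{k-1}$ into $\Y(I_0)$ and $C^k$ into $\Y^p(I_0)$, with bounded derivatives. The derivative $\cM_w$ extends to a bounded operator $\X^p(\tilde I)\to\Y^p(I_0)$ that depends continuously on $(w,\lambda)$. Moreover,
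\begin{equation}\label{small}
\|\cM\|_{\Y(I_0)}\le\omega r,\qquad\|\cM_w\|\le\omega\quad\text{in both scales},
\end{equation}
where $\omega=\omega(r)\to0$ as $r\to0$. If the problem is of class $C^3$, then $\omega\le Cr$.
\end{lemma}

\begin{proof}
Only the ball $\|w\|<C_1r$ needs attention. Since the $\psi_j$ are test functions, $\cV$ is bounded from $L^1(\tilde I\times\base)$ to $C^{t_*+1}(I_0)$. On the ball, $w\mapsto\chi(\cV w/r)\in C^{t_*+1}(I_0)$ is therefore smooth and bounded by $C$, and its derivative has norm at most $C/r$ with respect to the $L^1$ norm. The smoothness of $\cM$ now follows from Lemma~\ref{superposition} applied to $F_i$, the inclusion $C^{l_i}\subset W^{l_i,p}$, and the trace theorem.

The $i$-th component of $\nl_w(w,\lambda)\dot w$ is $c_i\cdot J_i\dot w$, or its trace, where
\[
c_i:=\partial_2F_i(y,0,0)-\partial_2F_i(y,J_iw,\lambda)
\]
and $\partial_2$ is the gradient in the second argument. By Lemma~\ref{superposition}, $c_i\in C^{l_i+\alpha}$ depends continuously on $(w,\lambda)$, and the dependence is Lipschitz for problems of class $C^3$. Hence $\|c_i\|_{C^{l_i+\alpha}}\le\omega_0(r)$, where $\omega_0=o(1)$, and $\omega_0\le Cr$ in the latter case. Multiplication by $c_i$ has norm at most $C\omega_0$ on both $C^{l_i+\alpha}$ and $W^{l_i,p}$. The mean value theorem then gives $\|\nl(w,\lambda)\|\le C(r^2+\omega_0r)$. The remaining claims follow from the product rule, with $\omega:=C(\omega_0+r)$.
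\end{proof}

\subsection{Truncation and fixed point mapping}\label{fixed}
Call a linear operator $\cT$ \emph{small} in the H\"older scale if
\[
\|\cT w\|_{\Y(I_x)}\le\omega\|w\|_{\X(x+\tilde I)}\qquad\text{for all }w\text{ and }x,
\]
and likewise in the Sobolev scale. By Lemma~\ref{truncated}, the derivative $\nl^r_u(u,\lambda)$, defined slab by slab, is small in both scales on $\cK\times\Lambda_r$. So are its averages over segments in this convex set. A small operator has norm at most $C_2\omega$ between the spaces of weight $\nu\le\mu$. We now put $\mu_0:=\mu/(k+1)$ and take $r$ so small that
\begin{equation}\label{choice}
\omega\le1,\qquad C_0C_2\,\omega\,\mu_0^{-m}\le\tfrac12.
\end{equation}

\begin{lemma}[Perturbed linear problem]\label{perturbed}
The following hold in the H\"older scale, and likewise in the Sobolev scale.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\cT$ is small and $\nu\in[\mu_0,\mu]$, then $(L-\cT,\cQ)\colon\X_\nu\to\Y_\nu\times\R^d$ has an inverse of norm at most $2C_0\nu^{-m}$.
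\item Let $\nu\in[\mu_0,\mu)$. Suppose that $\cT_h,\cT$ are small and that $g_h$ is bounded in $\Y_\nu$. Suppose also that, on every slab, $g_h\to g$ and $\cT_hw\to\cT w$ for each $w$. Then for fixed $\xi$, the solutions of $(L-\cT_h)w_h=g_h$, $\cQ w_h=\xi$ converge in $\X_\mu$ to the solution $w\in\X_\nu$ of $(L-\cT)w=g$, $\cQ w=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{bordered}, \eqref{choice}, and a Neumann series. For (ii), note that
\[
(L-\cT_h)(w_h-w)=(\cT_h-\cT)w+g_h-g.
\]
The right-hand side is bounded in $\Y_\nu$ and tends to zero on every slab. As $\nu<\mu$, it tends to zero in $\Y_\mu$, and we apply (i).
\end{proof}

\begin{lemma}[Existence of a fixed point]\label{fixedpoint}
For each $(\xi,\lambda)\in\R^d\times\Lambda_r$, the problem
\begin{equation}\label{trunc}
Lu=\nl^r(u,\lambda)
\end{equation}
has a unique solution $u=U(\xi,\lambda)\in\cK$ with $\cQ u=\xi$. The map $U$ is $C^{k-1}$ into $\X_\mu$ and $C^k$ into $\X_\mu^p$, and its derivatives of positive order are bounded.
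\end{lemma}

\begin{proof}
Setting $g=Lu$, we must solve $g=\nl^r(Gg+\iota\xi,\lambda)$ in the ball $\|g\|_{\Y_\bdd}\le r$. This ball is complete in the metric of $\Y_\mu$. By \eqref{small} and \eqref{choice}, the right-hand side maps it into itself and is a contraction in that metric. This gives $U$, and $U\in\X_{\mu_0}$ because $g$ is bounded.

Write $\sigma=(\xi,\lambda)$ and $\cT(\sigma):=\nl_u^r(U(\sigma),\lambda)$. Let $D^h$ be the difference quotient in a coordinate direction $e$. We show by induction on $j=1,\dots,k$ that the partial derivatives of $U$ of order $j$ exist and are continuous in $\X_\mu$, and are bounded in $\X_{j\mu_0}$. For $j=k$ this is understood in the Sobolev scale. The bounds in this proof may depend on $r$ and $k$.

For $j=1$, we have
\[
(L-\cT_h)D^hU=g_h,\qquad\cQ D^hU=\partial_e\xi.
\]
Here $\cT_h$ and $g_h$ are the averages of $\nl^r_u$ and $\nl^r_\lambda\,\partial_e\lambda$ over the segment joining the two values of $(U,\lambda)$. The operator $\cT_h$ is small and $g_h$ is bounded in $\Y_\bdd$, so $U$ is Lipschitz into $\X_{\mu_0}$. Since $\cM$ is $C^1$, it follows that $\cT_h$ and $g_h$ converge on every slab. Lemma~\ref{perturbed}(ii) shows that $D^hU$ converges in $\X_\mu$. Applied to the limiting equation, it also shows that the limit is continuous in $\sigma$.

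Now assume the claim up to order $j\le k-1$, and let $w$ be a partial derivative of $U$ of order $j$. Differentiating \eqref{trunc} on each slab gives
\[
(L-\cT(\sigma))w(\sigma)=g(\sigma),\qquad\cQ w(\sigma)=\text{const}.
\]
On $I_0$, the function $\tau_xg$ is a finite sum of terms $D^i\cM(\tau_xU,\lambda)[b_1,\dots,b_i]$ with $i\le j$. Each argument is either a constant vector in the $\lambda$ direction or a derivative of $\tau_xU$ of order between $1$ and $j-1$, and these orders add up to at most $j$. In particular, each argument is $C^1$ in $\sigma$ in the H\"older norm.

We measure data in the H\"older scale if $j+1<k$, and in the Sobolev scale if $j+1=k$. In either case $\cM$ is $C^{j+1}$ with bounded derivatives. Hence $g$ is $C^1$ in $\sigma$ on each slab $I_x$, with derivative $O(e^{(j+1)\mu_0|x|})$. The same is true of $\sigma'\mapsto\cT(\sigma')w(\sigma)$. Here we use that $w(\sigma)$ lies in the \emph{H\"older} space $\X_{j\mu_0}$, even at the last step. Now
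\[
\big(L-\cT(\sigma+he)\big)D^hw=(D^h\cT)w(\sigma)+D^hg,\qquad\cQ D^hw=0.
\]
The right-hand side is bounded with weight $(j+1)\mu_0<\mu$. On each slab it converges to a limit that is continuous in $\sigma$. By Lemma~\ref{truncated}, $\cT(\sigma)$ is small and depends continuously on $\sigma$ on each slab, in both scales. Lemma~\ref{perturbed} gives the convergence of $D^hw$, the bound on its limit, and the continuity of the limit. This closes the induction.
\end{proof}

\subsection{Proof of main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We first change coordinates from $\xi$ to $a=H(\xi,\lambda):=\cP U(\xi,\lambda)$. Differentiating \eqref{trunc} gives $U_\xi=\iota+G\cT U_\xi$. By Lemma~\ref{perturbed}(i) with $\nu=\mu$, we have $\|U_\xi-\iota\|\le C\omega$ in $\X_\mu$, and so $|H_\xi-\cP\iota|\le C\omega$ everywhere. The matrix $\cP\iota$ is invertible. For small $r$, therefore, $H(\cdot,\lambda)$ is a uniformly bi-Lipschitz diffeomorphism of $\R^d$. Define $\Phi$ by
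\[
\Phi(H(\xi,\lambda),\lambda):=U(\xi,\lambda).
\]
Then $\Phi\in C^{k-1}$ and $\cP\Phi(a,\lambda)=a$. The values of $\Phi$ and $\Phi_a$ at the origin follow from $U(0,0)=0$ and $\cT(0,0)=0$.

Comparing $U(0,\lambda)$ with $0\in\cK$ and using Lemma~\ref{perturbed}(i), we get $\|U(0,\lambda)\|_{\X_\mu}\le C\|\F(0,\lambda)\|_{\Y_\bdd}$. Since $\Phi$ is uniformly Lipschitz in $a$,
\begin{equation}\label{Phibound}
\|\Phi(a,\lambda)\|_{\X_\mu}\le C\big(|a|+\|\F(0,\lambda)\|_{\Y_\bdd}\big).
\end{equation}

Both $\cK$ and \eqref{trunc} are translation invariant. Every solution $u\in\cK$ of \eqref{trunc} thus satisfies
\begin{equation}\label{invariance}
\tau_xu=\Phi(\cP\tau_xu,\lambda)\qquad\text{for all }x.
\end{equation}
Applying $\cP'$, we see that $\cP\tau_xu$ solves \eqref{ode}.

Let $\delta:=c_1r$ for a small constant $c_1$. A solution $u$ as in \ref{capture} lies in $\cK$ and has $|\cV u|<r$. It therefore solves \eqref{trunc}, which proves \ref{capture}.

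For \ref{lift}, pick $x_0\in I$ and set $u:=\tau_{-x_0}\Phi(a(x_0),\lambda)$. Since $f\in C^1$, uniqueness for \eqref{ode} gives $\cP\tau_xu=a(x)$ on $I$. Then \eqref{invariance} and \eqref{Phibound} yield \eqref{liftbound}. In particular $|\cV u(x)|\le C(c_1r+r^2)<r$ on $I$, so the cut-off equals $1$ there and $u$ solves \eqref{pde}.

If $\cP$ is regular, then $H$ and $\cP'U$ are $C^k$ by Lemma~\ref{fixedpoint}, which gives the first part of \ref{regularity}. In general, the derivatives of $U$ of order $k-1$ are bounded in $\X(I_0)$ and Lipschitz into $\X^p(I_0)$. The interpolation inequality
\[
\|w\|_{C^0}\le C\|w\|_{L^p}^\theta\|w\|_{C^\alpha}^{1-\theta}
\]
shows that $U$ is $C^{k-1+\theta}$ into $C^t(I_0\times\overline\base)$. Hence $H$, its inverse, and $f$ are $C^{k-1+\theta}$.

Finally, the larger parameter set in \ref{radius} was built into the definition of $\Lambda_r$. The only restriction on $r$ that involves $k$ is \eqref{choice}. For smooth problems $\omega\le Cr$, so it holds when $r$ is a small fixed multiple of $k^{-m}$.
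\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
(a) Let $\tilde u:=\zeta u$, where $\zeta(x)$ equals $1$ for $|x|\le R-1$, is supported in $(-R,R)$, and has derivatives bounded independently of $R$. After decreasing $c_1$, we have $\tilde u\in\cK$ and $|\cV\tilde u|<r$. The error $L\tilde u-\nl^r(\tilde u,\lambda)=\F(\tilde u,\lambda)$ vanishes for $|x|\le R-1$ and has norm at most $2r$ in $\Y_\bdd$. Its norm in $\Y_\mu$ is thus at most $C\delta e^{-\mu R}$. By Lemma~\ref{perturbed}(i),
\[
\|\tilde u-U(\cQ\tilde u,\lambda)\|_{\X_\mu}\le C\delta e^{-\mu R}.
\]
Since $\cP\tilde u=\cP u$ and $\Phi$ is Lipschitz in $a$, we may replace $U(\cQ\tilde u,\lambda)$ by $\Phi(\cP u,\lambda)$ here.

(b) As $|\cV u|<r$, we have $\F_u(u,\lambda)=L-\nl^r_u(u,\lambda)$. By Lemma~\ref{perturbed}(i), its kernel in $\X_\mu$ has dimension $d$. The kernel contains the range of $\Phi_a(a(0),\lambda)$, and so equals it. Applying this to the translates of $u$ gives
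\[
\tau_x\dot u=\Phi_a(a(x),\lambda)\dot a(x)
\]
for every $\dot u$ in the kernel. Acting with $\cP'$ produces the linearized ODE. The map $\dot u\mapsto\dot a$ is an injection between spaces of dimension $d$, and hence a bijection. The last claim holds because $\cP$ and $\Phi_a$ are bounded.
\end{proof}

\subsection{Extension to problems of class \texorpdfstring{$C^1$}{C1}}\label{extensions}
When $k=1$, condition \eqref{smooth} does not give $L$ enough regularity for Schauder theory. Additional smoothness in $y$ repairs this.

\begin{proposition}\label{kone}
Assume \eqref{smooth} with $k=1$, \eqref{elliptic}, and $\nabla_yF_i\in C^{1+l_i}$. Let $\cP$ be regular. Then Theorem~\ref{main}\ref{capture}--\ref{lift} hold, with $C\delta$ on the right of \eqref{liftbound}, for a map $\Phi$ with values in $\X_\mu$ that is $C^1$ into $\X^p_\mu$. In particular $f\in C^1$.
\end{proposition}

\begin{proof}
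The coefficients of $L$ are again $C^{l_i+1}$, so Section~\ref{linear} and \eqref{slaving} are unchanged. For $|\lambda|<r^2$, the functions
\[
(y,w)\longmapsto\partial_2F_i(y,0,0)\cdot w-r^{-1}F_i(y,rw,\lambda)
\]
tend to zero in $C^{l_i+1}$ on bounded sets as $r\to0$. For the pure $y$-derivatives this holds because $\partial_y^\beta F_i$ is $C^1$ for $|\beta|\le l_i+1$ and vanishes at $(y,0,0)$. For those with one $w$-derivative it follows from continuity, and the others are $O(r)$. By \eqref{chain}, the first bound in \eqref{small} persists.

The Sobolev assertions of Lemma~\ref{truncated} also persist, since they only require $c_i$ to be small and continuous in $C^{l_i}$. For the same reason, the Sobolev-valued first derivatives of $\cM$ are continuous on $\cK\times\Lambda_r$ with respect to convergence in $C^t$ on slabs.

By Arzel\`a--Ascoli, the ball $\|g\|_{\Y_\bdd}\le r$ is complete in the metric of $\Y^p_\mu$, and we obtain $U$ by contraction in that metric. As before, $U$ is Lipschitz into $\X^p_{\mu_0}$. It is locally bounded in $\X_\mu$, and hence continuous into $C^t$ on each slab. The step $j=1$ in Lemma~\ref{fixedpoint} now applies in the Sobolev scale. So does the proof of Theorem~\ref{main}\ref{capture}--\ref{lift}, with \eqref{Phibound} measured in $\X^p_\mu$. The H\"older bound $C\delta$ comes from \eqref{slaving}.
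\end{proof}

\section{Scalar equations of second order}\label{scalarsec}

\begin{proof}[Proof of Corollary~\ref{scalar}]
Take $t_1=2$, $l_1=0$, and $l_2=1$. A real oblique boundary condition is complementing, so \eqref{smooth} and \eqref{elliptic} hold. It remains to identify $E$.

If $Lu=0$, then $u/\varphi_0$ solves an elliptic equation and an oblique boundary condition, neither of which has a zeroth order term. By the strong maximum principle and the Hopf lemma, a real quotient $u/\varphi_0$ that attains its infimum on $\overline\Omega$ is constant.

Apply this to the real and imaginary parts of a solution $e^{zx}\varphi(y)$ with $z\in i\R$, which are periodic in $x$. We find that $z=0$ and that $\varphi$ is a multiple of $\varphi_0$. Thus $\partial_x|_E$ is a single nilpotent Jordan block, and $d=m$. If $d\ge3$, then $E$ contains a function $u=\frac12x^2\varphi_0+x\varphi_1+\varphi_2$. But then $u/\varphi_0\to+\infty$ as $|x|\to\infty$, so it attains its infimum, a contradiction. Hence $E$ is spanned either by $\varphi_0$, or by $\varphi_0$ and $x\varphi_0+\varphi_1$.

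Since $\varphi_0(y_0)>0$, in the first case $\cP u:=u(0,y_0)$ is an observable, and it is regular for $p>n$. In the second case $\cP u:=(u(0,y_0),u_x(0,y_0))$ is an observable, and \eqref{ode} is the first-order form of an equation $v''=f(v,v',\lambda)$. Taking $p$ large gives the stated regularity.
\end{proof}

\section{Counterexamples}\label{examples}

All the problems in this section carry homogeneous Neumann conditions.

\subsection{Point values}
We transplant a classical function with a $C^k$ Laplacian that is not $C^{k+2}$ onto a sequence of periodic orbits.

\begin{proof}[Proof of Theorem~\ref{sharp}\ref{sharppoint}]
Let $\base=(-1,1)$ and $R:=\sqrt{x^2+y^2}$. Set
\[
w(x,y):=\zeta(R)\,P(x,y)\log\log(1/R),\qquad P:=\operatorname{Re}(x+iy)^{k+2},
\]
where the smooth cut-off $\zeta$ equals $1$ near $0$ and vanishes for $R\ge1/2$. Near the origin,
\[
\Delta w=-\frac{P}{R^2}\left(\frac{2(k+2)}{\log(1/R)}+\frac1{\log^2(1/R)}\right).
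\]
Thus $w\in C^{k+1}$ and $\Delta w\in C^k$, while $w(\cdot,0)\notin C^{k+2}$.

Let $V_\rho$ be the periodic solution of $V''=-V^3$ with $V(0)=0$ and $V'(0)=\rho>0$. Its period exceeds $2$ for small $\rho$. Hence $(x,\rho)\mapsto(A,B)=(V_\rho(x),V'_\rho(x))$ defines smooth coordinates, for $|x|<1$ and $0<\rho<\rho_0$, on an open subset of the punctured plane. In these coordinates the vector field $D:=B\partial_A-A^3\partial_B$ is $\partial_x$.

Choose nonzero $\beta_j\in C_c^\infty(0,\rho_0)$ with disjoint supports tending to $0$. Define functions of $(y,A,B)$ by
\[
W:=\sum_j\beta_j(\rho)w(x,y),\qquad Z:=\sum_j\beta_j(\rho)\Delta w(x,y),
\]
extended by zero. We scale the $\beta_j$ so that the series converge in $C^{k+1}$ and $C^k$ respectively. Then $D^2W+W_{yy}=Z$, and all derivatives of $W$ and $Z$ up to these orders vanish at $A=B=0$. Consequently $(y,A,B)\mapsto(y,A+W,B+DW)$ is a $C^k$ diffeomorphism near $\{A=B=0\}$. The formula
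\[
\mathcal B(y,A+W,B+DW):=A^3-Z
\]
therefore defines a $C^k$ function, which vanishes together with its gradient at $(y,0,0)$.

The function $u:=V_\rho+W(y,V_\rho,V_\rho')$ has $u_x=V_\rho'+DW$ and $\Delta u=-V_\rho^3+Z$, so $\Delta u+\mathcal B(y,u,u_x)=0$. It satisfies the Neumann condition, and it tends to $0$ in $\X_\bdd$ as $\rho\to0$. If $\beta_j(\rho)\ne0$, then $v(x)=V_\rho(x)+\beta_j(\rho)w(x,0)$ for $|x|<1$, and this is not $C^{k+2}$. Every solution of $v''=f(v,v')$ with $f\in C^k$ is $C^{k+2}$, so $v$ solves no such equation.
\end{proof}

\subsection{The size of the neighborhood}
The next two examples use a resonance between a small eigenvalue and a hyperbolic one. This is the mechanism of van Strien's finite-dimensional counterexample \cite{vanstrien}; see also \cite{sijbrand}. The exponent $m$ appears because a perturbation of size $k^{-m}$ can move the eigenvalues of a Jordan block of size $m$ by $1/k$.

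\begin{proof}[Proof of Theorem~\ref{sharp}\ref{sharpm}]
On $\R\times(0,1)$, consider
\[
(\Delta+\partial_x)u_i=u_{i+1}\ \ (i<m),\qquad(\Delta+\partial_x)u_m=\lambda u_1,\qquad(\Delta-1)u_{m+1}=\frac{u_1^2}{1-u_1}.
\]
By separation of variables, the exponents of the linearization at $u=0$ are the roots of
\begin{equation}\label{roots}
(z^2+z-\pi^2\ell^2)^m=\lambda\qquad\text{and}\qquad z^2=1+\pi^2\ell^2,\qquad\ell=0,1,\dots.
\end{equation}
Thus $\gamma=1$. The elements of $E$ are determined by $u_1$, which is an arbitrary polynomial in $x$ of degree less than $m$. So $\partial_x|_E$ is one Jordan block of size $m$.

Put $K:=k-1$ and fix $\lambda:=(K^{-1}+K^{-2})^m$, which is less than $(3/k)^m$ for large $k$. Suppose that a reduction exists, and suppress $\lambda$, so that $\Phi$ and $f$ are $C^K$. By Theorem~\ref{main}\ref{capture}, $\Phi(0)=0$ and $f(0)=0$. By Theorem~\ref{main}\ref{lift}, $\Phi(a)$ solves the system on any given slab for small $a$, and
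\begin{equation}\label{flow}
\partial_x\Phi(a)=\Phi_a(a)f(a).
\end{equation}

For large $k$, the kernel of $\F_u(0,\lambda)$ in $\X_\mu$ is $m$-dimensional. It corresponds to the $m$ small roots of $(z^2+z)^m=\lambda$. These have modulus $(1+o(1))/K$, and one of them is $1/K$. The injective map $\Phi_a(0)$ takes values in this kernel, so by \eqref{flow} these roots are the eigenvalues of $f_a(0)$. In particular $j/K$ is not an eigenvalue for $j\ge2$. We can therefore solve successively for the coefficients of a polynomial $a(s)=\sum_{j=1}^Ka_js^j$, with $a_1\ne0$, such that
\[
K^{-1}sa'(s)=f(a(s))+o(s^K).
\]

Expand $\Phi(a(s))=\sum_{j=1}^K\phi_js^j+o(s^K)$. By \eqref{flow}, $\partial_x\phi_j=(j/K)\phi_j$, so $\phi_j$ is $e^{jx/K}$ times a function of $y$. The first $m$ equations are linear, so each $\phi_j$ satisfies them. The only root in $(0,1]$ of the first family in \eqref{roots} is $z=1/K$, with $\ell=0$. Hence the first component of $\Phi(a(s))$ is $bse^{x/K}+o(s^K)$ for a constant $b$, and $b\ne0$ because $\phi_1\ne0$.

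Write the last component of $\phi_K$ as $e^x\varphi(y)$. The coefficient of $s^K$ in the last equation gives $\varphi''=b^K$. This contradicts $\varphi'(0)=\varphi'(1)=0$.
\end{proof}

\subsection{An analytic scalar equation}
The previous argument used that the manifold consists of local solutions. In the final example the obstruction is carried by a bounded solution, so it applies to any reduced equation $v''=f(v,v',\lambda)$ that captures the small bounded solutions.

\begin{proof}[Proof of Theorem~\ref{sharp}\ref{sharpscalar}]
\emph{Choice of $g$.} We take $g(u)=\sum_{j\ge3}g_ju^j$ and choose $g_j\in\{0,1/j!\}$ recursively. Given $k\ge3$ and $g_3,\dots,g_{k-1}$, set $\eps:=(k^2-1)^{-1/2}$ and $c_1:=1$. For $j\ge2$, let $R_j(y)$ be the coefficient of $s^j$ in $-w^2+g(w)\cos y$, where $w=\sum_{i<j}c_i(y)s^i$. For $2\le j<k$, define $c_j$ by
\[
c_j''+(j^2-1)\eps^2c_j=R_j,\qquad c_j'(0)=c_j'(\pi)=0.
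\]
This is uniquely solvable because $0<(j^2-1)\eps^2<1$.

Now $R_k$ equals $g_k\cos y$ plus a function that is already determined. We choose $g_k$ so that
\[
\kappa:=-\frac1{\pi k\eps}\int_0^\pi R_k(y)\cos y\,dy\ne0.
\]
With this $\kappa$, the Neumann problem $c_k''+c_k=R_k+2k\eps\kappa\cos y$ has a solution $c_k$.

\emph{A homoclinic solution.} Apply Corollary~\ref{scalar} to \eqref{example} with $y_0=\pi/4$ and a fixed smoothness index, to obtain a reduced equation $v''=f_0(v,v',\lambda)$ with $f_0\in C^3$. Here $E$ is spanned by $1$ and $x$, so we may take $\psi_1$ even and $\psi_2$ odd in $x$. Then \eqref{trunc} is invariant under $x\mapsto-x$. By uniqueness, $f_0(A,B,\lambda)$ is even in $B$, and $\Phi(A,0,\lambda)$ is even in $x$. Also $f_0(0,0,\lambda)=0$, and Remark~\ref{taylor} gives
\[
f_0(A,B,\lambda)=\lambda A-A^2+O(|(A,B,\lambda)|^3).
\]

With $\lambda=\eps^2$ and $v(x)=\eps^2V(\eps x)$, the equation becomes $V''=V-V^2+O(\eps^2)$, where the error is measured in $C^1$ on bounded sets. The homoclinic orbit $\frac32\operatorname{sech}^2(\cdot/2)$ of the limiting equation crosses $\{V'=0\}$ transversally. By reversibility it persists for small $\eps$, that is, for large $k$. Theorem~\ref{main}\ref{lift} lifts it to an even solution $u$ of \eqref{example} with $\|u\|_{\X_\bdd}\le C\eps^2$.

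By Theorem~\ref{second}(b), the saddle at the origin has eigenvalues exactly $\pm\eps$. Hence, as $x\to+\infty$,
\[
v(x)\sim s:=be^{-\eps x}\quad\text{for some }b>0,\qquad\|u\|_{\X(I_x)}=O(s).
\]

\emph{Asymptotics.} In what follows $k$ is fixed, and errors are measured in H\"older norms on $I_x$ as $x\to+\infty$. We use the following standard fact \cite{an,kondratiev}, which here follows from a cosine expansion and Schauder estimates. Let $\sigma_\ell:=\sqrt{\eps^2+\ell^2}$, and let $0<\sigma<\sigma'$ differ from all the $\sigma_\ell$. If $w$ satisfies the Neumann condition, $w=O(e^{-\sigma x})$ in $C^{2+\alpha}$, and $(\Delta-\eps^2)w=O(e^{-\sigma'x})$ in $C^\alpha$, then
\begin{equation}\label{modes}
w=\sum_{\sigma<\sigma_\ell<\sigma'}b_\ell e^{-\sigma_\ell x}\cos\ell y+O(e^{-\sigma'x})\qquad\text{in }C^{2+\alpha}.
\end{equation}
In our case $\sigma_0=\eps$, $\sigma_1=k\eps$, and $\sigma_2>(k+\frac12)\eps$.

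First, \eqref{modes} gives $u=s+O(s^{3/2})$. Suppose that $u=\sum_{i<j}c_is^i+O(s^{j-1/2})$ for some $2\le j\le k$. Then
\[
(\Delta-\eps^2)u=\sum_{i=2}^jR_is^i+O(s^{j+1/2}).
\]
If $j<k$, we apply \eqref{modes} to $u-\sum_{i\le j}c_is^i$, with $\sigma=(j-\frac12)\eps$ and $\sigma'=(j+\frac12)\eps$. The sum in \eqref{modes} is empty, and we obtain the hypothesis for $j+1$. If $j=k$, we also subtract $\kappa xs^k\cos y$, noting that
\[
(\Delta-\eps^2)\big[(c_k+\kappa x\cos y)s^k\big]=R_ks^k.
\]
Now \eqref{modes} contributes a multiple of $s^k\cos y$. Evaluating at $y=\pi/4$, we conclude that
\begin{equation}\label{log}
v=P(s)+\kappa'xs^k+O(s^{k+1/2}),\qquad\kappa':=\kappa/\sqrt2\ne0,
\end{equation}
where $P(s)=s+O(s^2)$ is a polynomial. This expansion may be differentiated twice in $x$.

\emph{Conclusion.} Suppose that $v''=f(v,v')$ with $f\in C^k$ near the origin. Then $f(0,0)=0$. Since $v$ is even, the leading terms as $x\to\pm\infty$ give $f_A\mp\eps f_B=\eps^2$ at the origin. Thus $f_A=\eps^2$ and $f_B=0$ there. Inserting \eqref{log} into the Taylor expansion of $f$, we obtain
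\[
f(v,v')=\tilde P(s)+\eps^2\kappa'xs^k+o(s^k)
\]
for a polynomial $\tilde P$. On the other hand, the coefficient of $xs^k$ in $v''$ is $k^2\eps^2\kappa'$. This forces $\kappa'=0$, a contradiction.
\end{proof}

\appendix
\section{Fredholm theory}\label{appendix}

Let $L^0(y,\xi)$ be the $N\times N$ matrix whose $(i,j)$ entry is the symbol of the terms of order exactly $t_j-l_i$ in the $i$-th interior equation. Following \cite{adn}, condition \eqref{elliptic} means the following.
\begin{enumerate}[label=\rm(\roman*)]
\item The polynomial $\det L^0(y,\xi)$ has degree $2q>0$ and is nonzero for $y\in\overline\base$ and real $\xi\ne0$.
\item At a boundary point with normal $\mathbf n$, and for real tangential $\xi\ne0$, the polynomial $\tau\mapsto\det L^0(y,\xi+\tau\mathbf n)$ has $q$ roots in the upper half-plane.
\item At such a point, the homogeneous half-space problem for the frozen principal parts has no nonzero bounded solution with tangential frequency $\xi\ne0$.
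\end{enumerate}
These conditions are invariant under changes of coordinates, and they make sense on any domain.

\begin{theorem}[Elliptic boundary value problems]\label{adn}
Let $D\subset\R^n$ be a bounded $C^{t_*+\alpha}$ domain. Consider a linear problem on $D$ that satisfies {\rm(i)--(iii)}, with coefficients of class $C^{l_i+1}$ in its $i$-th row. It defines a Fredholm operator
\[
\prod_jC^{t_j+\alpha}(\overline D)\longrightarrow\prod_{i\le N}C^{l_i+\alpha}(\overline D)\times\prod_{i>N}C^{l_i+\alpha}(\partial D),
\]
and likewise between the corresponding Sobolev spaces for $1<p<\infty$.
\end{theorem}

The a priori estimates are \cite[Theorems 9.3 and 10.5]{adn}. For the Fredholm property see \cite{solonnikov,volevich} and the account in \cite{volpert}. The theorem applies to $1$-periodic functions on $\Omega$. Indeed, after translating $\overline\base$ into $\{y_1>0\}$, the map $(x,y)\mapsto(y_1\cos2\pi x,y_1\sin2\pi x,y_2,\dots,y_{n-1})$ identifies $(\R/\Z)\times\base$ with a bounded domain in $\R^n$.

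\begin{theorem}[Analytic Fredholm theorem; see \cite{gs}]\label{aft}
Suppose that an entire family of Fredholm operators between Banach spaces is invertible at one point. Then it has index zero everywhere and is invertible outside a set with no finite accumulation point. Its inverse is meromorphic, with principal parts of finite rank.
\end{theorem}

\end{document}
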